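\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}} \newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}} \newcommand{\OO}{\mathbb{O}}
\newcommand{\I}{\mathbb{I}} \newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}} \newcommand{\GG}{\mathcal{G}_2}
\newcommand{\Mat}{\mathcal{M}} \newcommand{\Lm}{\mathrm{L}}
\newcommand{\SO}{\mathrm{SO}} \newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSU}{\mathrm{PSU}} \newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GL}{\mathrm{GL}} \newcommand{\diag}{\mathrm{diag}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\bx}{\hspace*{\fill}$\Box$\vspace{1ex}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Normal forms for the $\GG$-action on tuples of real $7\times7$-matrices,
and the isotopes of the octonions}
\author{Claude}
\date{Autonomous unpublished manuscript}

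\begin{document}
\maketitle

\begin{abstract}
For every $n$, we construct normal forms for $n$-tuples of arbitrary real
$7\times7$-matrices under simultaneous conjugation by the compact group $\GG$. Such normal
forms were known for one symmetric matrix and for one orthogonal matrix. As a consequence we
classify the eight-dimensional real quadratic division algebras of degree one, which depend on
83 parameters and include the 14-parameter family of flexible ones.

We also classify all isotopes of the real octonion algebra, and in particular all
eight-dimensional absolute valued algebras. The normal forms are described by a finite
recursion, and representatives are given in closed form on open dense subsets.
\end{abstract}

\noindent
Mathematics Subject Classification 2020: 15A21, 17A35, 17A45, 17A75, 17A80.\\
Keywords: Normal form, octonion, spinor, triality, real division algebra, absolute valued
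algebra.

\section{Introduction}\label{intro}

Let $\OO$ be the real octonion algebra and $V=\mathrm{Im}\,\OO$. The formula
$\pi(x\wedge y)=\mathrm{Im}(xy)$ defines a \emph{vector product} on $V$, whose automorphism
group is the compact exceptional Lie group $\GG=\mathrm{Aut}(\OO)\subset\SO(V)$. We identify
$V$ with $\R^7$ and write $\Mat=\R^{7\times7}$. For each $n\geqslant1$ there is an action
\begin{equation}\label{action}
  \GG\times\Mat^n\to\Mat^n,\quad
  g\cdot(X_1,\ldots,X_n)=(gX_1g^{-1},\ldots,gX_ng^{-1}).
\end{equation}
Its \emph{normal form problem} is to describe a \emph{cross-section}, that is, a set meeting
every orbit exactly once. Darp\"o \cite{darpo} did this for a single symmetric matrix, using
Cayley triples to treat fifteen configurations of eigenvalues. The case of a single orthogonal
matrix is due to Cuenca Mira, Darp\"o and Dieterich \cite{cdd}. We remove the restrictions on
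both the kind and the number of matrices.

The interest of (\ref{action}) comes from division algebras. All our algebras are real and
finite-dimensional, and need not be associative. A \emph{division algebra} is a non-zero
algebra without zero divisors. It is \emph{quadratic} if it is unital and $1,x,x^2$ are always
linearly dependent, and \emph{flexible} if $(xy)x=x(yx)$ holds identically. To \emph{classify}
a class of algebras is to give one representative of each isomorphism class. The result of
\cite{darpo} classifies the eight-dimensional flexible quadratic division algebras, which was
the last missing step in the classification of all flexible division algebras.

Let $A$ be an eight-dimensional quadratic division algebra. Identify its space of purely
imaginary elements with $\R^7$, and let $\eta(v\wedge w)$ be the imaginary part of $vw$. The map
sending a line $\R v$ to the normal of the hyperplane $\eta(v\wedge\R^7)$ is given by coprime
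forms of a common degree, the \emph{degree} of $A$ \cite{dfl}. It is 1, 3 or 5 \cite{dr}.
Dieterich, Fieseler and Lindberg described the algebras of degree one by quadruples of matrices.
We merge these into pairs, writing $X^\pm=\frac12(X\pm X^\ast)$.

\begin{prop}\label{dfl} \cite[Section~5]{dfl}, \cite[Corollary~3.3]{dr}
Let $\mathcal{Q}$ be the set of $X\in\Mat^2$ such that $X_1^+$ and $X_2^+$ are positive definite
and $\det X_2^+=1$. For $X\in\mathcal{Q}$, let $A(X)=\R\times V$ have the multiplication
\[
 (\alpha,v)(\beta,w)=\bigl(\alpha\beta-v^\ast w+v^\ast X_2^-w,\;
 \alpha w+\beta v+X_1X_2^+\,\pi(X_2^+v\wedge X_2^+w)\bigr).
\]
Up to isomorphism, the $A(X)$ are precisely the eight-dimensional quadratic division algebras of
degree one. Moreover, $A(X)\cong A(X')$ if and only if $X'\in\GG\cdot X$.
\end{prop}

The flexible algebras arise for scalar $X_1$ and symmetric $X_2$. To classify all algebras of
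degree one, we need normal forms for pairs of non-symmetric matrices.

An \emph{isotope} of $\OO$ is an algebra with multiplication $(x,y)\mapsto f_0(f_1(x)f_2(y))$,
where $f_i\in\GL(\OO)$. A non-zero algebra is \emph{absolute valued} if it has a multiplicative
norm. By Albert's theorem \cite{albert}, the eight-dimensional absolute valued algebras are, up
to isomorphism, the isotopes of $\OO$ with all $f_i$ orthogonal. Absolute valued algebras of
dimension at most four have been classified, while the eight-dimensional problem has long been
open; see \cite{als1,als2}. Classifications exist for those with a one-sided unity or a non-zero
central idempotent \cite{cdd}, and for those with a non-abelian derivation algebra \cite{als1}.
Isomorphism criteria in terms of triality are given in \cite{calderon,isotopes}, and the
relation to outer automorphisms of groups of type $D_4$ is studied in \cite{als2}.

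Our main result is Theorem~\ref{main}, which gives a cross-section for (\ref{action}) for all
$n$. It consists of tuples $c_s^{-1}\cdot Y$, where $Y$ is a normal form under orthogonal
similarity, $s$ is a unit octonion in a prescribed set, and $c_s$ is conjugation by a cube root
of $s$. Theorem~\ref{degone} then classifies the algebras of degree one. Theorem~\ref{isotopes}
classifies the isotopes of $\OO$, and so completes the classification of the finite-dimensional
absolute valued algebras.

Our cross-sections are not printed as tables. The tuples $Y$ form finitely many families,
generated by a rule and defined by conditions of degree at most two. The octonions $s$ lie in
finitely many polyhedral cones, and a remaining finite ambiguity is settled by lexicographic
comparison. Quadratic division algebras of degree 3 or 5 are not classified here. They are not
known to admit a description by matrices \cite{dr}.

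Section~\ref{spinors} treats the octonion $s$. It rests on the classical identification of
$\SO_7/\GG$ with real projective 7-space (see \cite{harvey}, and \cite{ag} for a related
construction over rings). Section~\ref{normal} contains the normal forms and the
classifications. The tuples $Y$ are constructed in Section~\ref{orth}, which is independent of
Section~\ref{normal}. That construction is a real version of Littlewood's algorithm
\cite{littlewood}, in the block form used by Sergeichuk \cite{serg}.

We fix the following notation. The adjoint of $X$ is $X^\ast$, and $\I_m$ is the identity matrix
of size $m$. The identity component of a group $G$ is $G^0$, and $G_x$ is the stabiliser of $x$.
The unit sphere of $\OO$ is $\Sph$, and $\Lm_x$ is left multiplication by $x$ in $\OO$. We use an
orthonormal basis $e_0=1,e_1,\ldots,e_7$ of $\OO$ with $e_3=e_1e_2$ and $e_{4+i}=e_ie_4$ for
$i=1,2,3$. Vectors and tuples of matrices are ordered lexicographically by their entries. The
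notation $g\cdot X$ of (\ref{action}) is used for all $g\in\mathrm{O}_7$.

\section{Spinors in 7-dimensional space}\label{spinors}

For $x,y\in V$ we have $\Lm_x\Lm_y+\Lm_y\Lm_x=-2\langle x,y\rangle\I_8$. We realise $\Spin_7$ as
the group of all $h\in\SO(\OO)$ for which there is a $\rho(h)\in\SO(V)$ with
\[
  h(xy)=\rho(h)(x)\,h(y)\qquad(x\in V,\ y\in\OO).
\]
The map $\rho:\Spin_7\to\SO(V)$ is surjective with kernel $\pm1$. The stabiliser of $1\in\OO$ is
$\GG$, and on it $\rho$ is restriction to $V$ \cite{harvey}.

Given $s=\cos\vartheta+v\sin\vartheta\in\Sph$, with $v\in V$ a unit vector and
$0\leqslant\vartheta<\pi$, put $a=\cos\frac\vartheta3+v\sin\frac\vartheta3$. For $s=-1$ put
$a=-1$. Thus $a^3=s$. Define
\[
  c_s(x)=axa^{-1}\ \ (x\in V),\qquad h_s(y)=aya^2\ \ (y\in\OO),\qquad
  Y[s]=c_s^{-1}\cdot Y\ \ (Y\in\Mat^n).
\]

\begin{lma}\label{transfer}
We have $h_s\in\Spin_7$, $\rho(h_s)=c_s$ and $h_s(1)=s$. The map $g\mapsto h_{s'}gh_s^{-1}$ is a
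bijection
\[
 \{g\in\GG\mid g\cdot Y[s]=Y'[s']\}\to\{h\in\Spin_7\mid\rho(h)\cdot Y=Y',\ h(s)=s'\}.
\]
\end{lma}

\textit{Proof:} Both $c_s$ and $h_s$ are orthogonal. They have determinant one because $a$ can be
joined to $1$ in $\Sph$. The Moufang identities $a(xy)a=(ax)(ya)$ and $(xy)a=(xa^{-1})(aya)$ give
\[
  h_s(xy)=\bigl((ax)(ya)\bigr)a=(axa^{-1})(aya^2)=c_s(x)h_s(y).
\]
Also $h_s(1)=a^3=s$. Hence the elements of $\Spin_7$ mapping $s$ to $s'$ are those of the form
$h=h_{s'}gh_s^{-1}$ with $g\in\GG$. For these $\rho(h)=c_{s'}gc_s^{-1}$, so that
$\rho(h)\cdot Y=Y'$ is equivalent to $g\cdot Y[s]=Y'[s']$. \bx

We shall therefore need the orbits in $\Sph$ of the stabilisers of tuples. These stabilisers
will be of the following kind. A \emph{pattern} $P$ is a division of $\{1,\ldots,7\}$ into
intervals, called \emph{strips}, together with an equivalence relation on the strips such that
equivalent strips have equal length. Let $K(P)\subset\mathrm{O}_7$ consist of the block diagonal
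matrices having one block for each strip, with equal blocks on equivalent strips. It has one
factor $\mathrm{O}_m$ for each class of strips, $m$ being their length.

For even $m$, the \emph{standard complex structure} on $\R^m$ is the block diagonal matrix with
blocks $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Its centraliser in
$\mathrm{O}_m$ is $\mathrm{U}_{m/2}$. The \emph{standard pair} on $\R^4=\HH$ consists of the left
multiplications by $i$ and $j$. Its centraliser is $\mathrm{Sp}_1$. A \emph{block group} is a
group obtained from some $K(P)$ by replacing any number of factors with these subgroups. There
are finitely many block groups. For a block group $K$ we put
\[
  \tilde K=\rho^{-1}(K\cap\SO(V)).
\]

Call an orthogonal module \emph{small} if it is a sum of submodules of dimension at most four.
This property passes to submodules and to subgroups.

\begin{lma}\label{three}
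For every block group $K$, one of the following holds.
\begin{enumerate}
\item The $\tilde K^0$-module $\OO$ is small.
\item There is a submodule $U\subset\OO$ of dimension 6 or 8 on whose unit sphere $\tilde K^0$ is
transitive.
\end{enumerate}
\end{lma}

\textit{Proof:} Suppose that some union of strips has three or four elements. Then $K$ preserves
a subspace of $V$ with an orthonormal basis $x_1,\ldots,x_4$. The operator
$\Lm_{x_1}\Lm_{x_2}\Lm_{x_3}\Lm_{x_4}$ is an orthogonal involution commuting with $\tilde K^0$.
It anticommutes with $\Lm_{x_1}$, so both its eigenspaces have dimension four. This is case~1.

Otherwise the lengths of the strips are $(7)$, $(6,1)$, $(5,2)$ or $(5,1,1)$, in some order.
Then $K^0$ either contains a standard $\SO_5$ or equals $\mathrm{U}_3$. The group
$\Spin_5=\mathrm{Sp}_2$ acts on $\OO$ as on $\HH^2$, and is transitive on $\Sph$. If
$K^0=\mathrm{U}_3$, then $\tilde K^0\subset\Spin_6=\SU_4$ has a normal subgroup $\SU_3$, under
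which $\OO=\CC^4$ decomposes as $\CC\oplus\CC^3$. We take $U=\CC^3$. \bx

\begin{lma}\label{small}
If a connected compact group $G$ acts non-trivially on a small module, then there is a submodule
$U$ of dimension at least two on whose unit sphere $G$ is transitive.
\end{lma}

\textit{Proof:} Take a non-trivial irreducible submodule $U$. In dimensions two and three the
image of $G$ is $\SO(U)$. In dimension four the image is non-abelian, so its Lie algebra contains
a copy of $\su_2$. If this is an ideal of $\mathfrak{so}_4$, the action on the sphere is
transitive. Otherwise it is a standard $\mathfrak{so}_3$, which is reducible and maximal in
$\mathfrak{so}_4$, and the image must be $\SO_4$. \bx

Let $(G,W)$ be either $(\tilde K^0,\OO)$ or a connected compact group with a small module. We
define $C(G,W)\subset W$ by recursion on $\dim W$. If $G$ acts trivially, put $C(G,W)=W$.
Otherwise choose $U$ as in Lemma~\ref{small} or in case~2 of Lemma~\ref{three}, choose a unit
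vector $e\in U$, and put
\begin{equation}\label{cones}
  C(G,W)=\bigl(\R_{>0}\,e+C((G_e)^0,U^\perp)\bigr)\ \cup\ C(G,U^\perp).
\end{equation}
In all cases $U^\perp$ is small, so this makes sense. The result is a finite union of cones
$\R_{>0}f_1+\cdots+\R_{>0}f_k+W'$, where the $f_i$ are orthonormal and orthogonal to the
subspace $W'$. We make the choices once for each block group, write $C_K=C(\tilde K^0,\OO)$, and
define
\[
  \mathcal{S}_K=\{s\in C_K\cap\Sph\mid s\geqslant s'\text{ for all }s'\in C_K\cap\tilde Ks\}.
\]

\begin{prop}\label{spinor}
Each $\tilde K$-orbit in $\Sph$ meets $C_K$ in a finite non-empty set. Consequently
$\mathcal{S}_K$ is a cross-section for the action of $\tilde K$ on $\Sph$.
\end{prop}

\textit{Proof:} A $\tilde K$-orbit is a finite union of $\tilde K^0$-orbits. So it suffices to
show, by induction on $\dim W$, that $Gw\cap C(G,W)$ is finite and non-empty for all $w\in W$.
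This is clear for a trivial action. If $w\in U^\perp$, apply the induction hypothesis to
$(G,U^\perp)$. Otherwise, the points of $Gw$ whose $U$-component is a positive multiple of $e$
form one $G_e$-orbit, by transitivity on the sphere of $U$. This is a finite union of
$(G_e)^0$-orbits, and the induction hypothesis applies to each of them. \bx

The proof also computes the finite set. At each level of (\ref{cones}) one runs through fixed
representatives of the components of the current group, and rotates one vector onto the ray
$\R_{>0}\,e$.

\section{Normal forms}\label{normal}

\subsection{Tuples of matrices}

In Section~\ref{orth} we define the \emph{reduced} tuples in $\Mat^n$. By
Proposition~\ref{reduced}, they form a cross-section for the action of $\mathrm{O}_7$, and the
stabiliser $K_Y$ of a reduced tuple $Y$ is a block group.

\begin{thm}\label{main}
Let $n\geqslant1$. Every $X\in\Mat^n$ is $\GG$-conjugate to $Y[s]$ for exactly one pair $(Y,s)$
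with $Y$ reduced and $s\in\mathcal{S}_{K_Y}$. The stabiliser of $Y[s]$ in $\GG$ is isomorphic to
the stabiliser of $s$ in $\tilde K_Y$.
\end{thm}

\textit{Proof:} Since $-\I_7$ acts trivially on $\Mat^n$, the groups $\mathrm{O}_7$ and $\SO_7$
have the same orbits. Hence there is an $h\in\Spin_7$ such that $Y=\rho(h)\cdot X$ is reduced. By
Proposition~\ref{spinor}, after multiplying $h$ on the left by an element of $\tilde K_Y$ we may
assume that $s=h(1)\in\mathcal{S}_{K_Y}$. Lemma~\ref{transfer} shows that $X=X[1]$ is
$\GG$-conjugate to $Y[s]$.

Suppose that two such pairs give conjugate tuples $Y[s]$ and $Y'[s']$. By Lemma~\ref{transfer},
some $h\in\Spin_7$ satisfies $\rho(h)\cdot Y=Y'$ and $h(s)=s'$. As both tuples are reduced,
$Y=Y'$. Thus $h\in\tilde K_Y$, and $s=s'$ by Proposition~\ref{spinor}. The last assertion is
Lemma~\ref{transfer} with $(Y',s')=(Y,s)$. \bx

We write $N(X)=Y[s]$ for this normal form.

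On an open dense subset of $\Mat^n$, the reduction of Section~\ref{orth} diagonalises $X_1^+$ and
then fixes six signs, leaving $K_Y=\{\pm\I_7\}$. The normal forms there are the tuples $Y[s]$
with
\begin{equation}\label{generic}
 \begin{aligned}
  &Y_1^+=\diag(\lambda_1,\ldots,\lambda_7),\quad\lambda_1>\cdots>\lambda_7,\\
  &(Y_1)_{1j}>0\quad(2\leqslant j\leqslant7),\qquad s\in\Sph,\quad s>-s,
 \end{aligned}
\end{equation}
all other entries of $Y$ being arbitrary. This family has $49n-14$ parameters.

For one symmetric matrix, $Y$ is diagonal with weakly decreasing entries, and the fifteen types
of \cite{darpo} differ only in the group $K_Y$. For instance, if the eigenvalues are distinct,
then $\tilde K_Y$ is the group of 128 signed permutation matrices generated by the
$\Lm_{e_i}\Lm_{e_j}$ with $i,j\geqslant1$. The only condition on $s$ is then that $s\geqslant hs$
for all $h$ in this group.

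Theorem~\ref{main} also covers tuples of operators on $\OO=\R\oplus V$, because
\begin{equation}\label{eight}
  \begin{pmatrix}\lambda&v^\ast\\w&X\end{pmatrix}\mapsto
  \bigl(X,\ \lambda\I_7,\ \pi(v\wedge\cdot),\ \pi(w\wedge\cdot)\bigr)
\end{equation}
is an injective $\GG$-equivariant linear map. We use the symbol $N$ for the resulting normal
form as well.

\subsection{Quadratic division algebras of degree one}

\begin{thm}\label{degone}
The eight-dimensional quadratic division algebras of degree one are classified by the algebras
$A(Y[s])$, where $Y\in\mathcal{Q}$ is reduced and $s\in\mathcal{S}_{K_Y}$.
\end{thm}

\textit{Proof:} The set $\mathcal{Q}$ is invariant under $\mathrm{O}_7$, so $Y[s]\in\mathcal{Q}$
if and only if $Y\in\mathcal{Q}$. Now combine Theorem~\ref{main} with
Proposition~\ref{dfl}. \bx

The generic algebras in this list are given by (\ref{generic}) with $n=2$, $\lambda_7>0$, and
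$Y_2^+$ positive definite of determinant one. They depend on 83 parameters.

\subsection{Isotopes of the octonions: reduction by triality}

Isomorphisms between isotopes of $\OO$ need not belong to $\GG$. Our aim is to reduce their
classification to Theorem~\ref{main} all the same.

We recall the principle of triality \cite[\S35]{kmrt}, \cite[Chapter~3]{sv}. Let $\Sigma$ be the
group of triples $g=(g_0,g_1,g_2)$ of orthogonal operators on $\OO$ such that
\begin{equation}\label{triality}
  g_0(\overline{xy})=\overline{g_1(x)g_2(y)}\qquad(x,y\in\OO).
\end{equation}
Then $\Sigma\cong\Spin_8$, and $g\mapsto g_0$ maps $\Sigma$ onto $\SO(\OO)$ with kernel generated
by $(1,-1,-1)$. The cyclic shift $\theta(g)=(g_1,g_2,g_0)$ is a diagram automorphism of order
three. Its fixed group is $\GG$, embedded diagonally. With $\omega=e^{2\pi i/3}$, the eigenspaces
of $\theta$ on the complexified Lie algebra, for the eigenvalues $1,\omega,\omega^2$, are the
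$\GG$-modules
\begin{equation}\label{eigen}
  \mathfrak{g}_2\otimes\CC,\qquad V\otimes\CC,\qquad V\otimes\CC.
\end{equation}

Let $\mathcal{A}$ be the set of $a=(a_0,a_1,a_2)\in\GL(\OO)^3$ with $a_2a_1a_0=1$ and
$\det a_i=\pm1$. Reading indices modulo 3, we let $\Sigma$ act on $\mathcal{A}$ by
$(g\cdot a)_i=g_{i+1}a_ig_i^{-1}$. Let $\OO_a$ be the space $\OO$ with the multiplication
\[
  x\circ y=\overline{a_0(x)\,a_2^{-1}(y)}.
\]
The next lemma is the criterion of \cite{calderon,isotopes}, written in a cyclically symmetric
form.

\begin{lma}\label{criterion}
Every isotope of $\OO$ is isomorphic to some $\OO_a$, and $\OO_a\cong\OO_{a'}$ if and only if
$a'\in\Sigma\cdot a$. The algebra $\OO_a$ is absolute valued if and only if all $a_i$ are
orthogonal.
\end{lma}

\textit{Proof:} Transporting the product $f_0(f_1(x)f_2(y))$ along
$x\mapsto\overline{f_0^{-1}(x)}$ brings it to the form $\overline{f(x)f'(y)}$. Multiplying a
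product by a positive scalar does not change its isomorphism class, so we may assume that
$|\det f|=|\det f'|=1$. This proves the first assertion.

An invertible map $\varphi$ is an isomorphism $\OO_a\to\OO_{a'}$ if and only if
\[
  (g_0,g_1,g_2)=(\varphi,\ a_0'\varphi a_0^{-1},\ a_2'^{-1}\varphi a_2)
\]
satisfies (\ref{triality}). In that case $q(x)=\|g_0(\bar x)\|^2$ satisfies
$q(xy)q(1)=q(x)q(y)$. The norm is the only positive definite multiplicative quadratic form on
$\OO$, so $g_0$ is $t_0$ times an orthogonal map for some $t_0>0$. By (\ref{triality}) the same
holds for $g_1$ and $g_2$, with factors satisfying $t_0=t_1t_2$. Determinants give
$t_0=t_1=t_2$, so all factors equal 1. Thus $g\in\Sigma$ and $a'=g\cdot a$. The converse is
immediate.

The last assertion follows from Albert's theorem, since $\Sigma$ preserves the set of orthogonal
triples. \bx

The three determinants of $a$ are invariant under $\Sigma$ and have product 1. The shift
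$\sigma(a)=(a_1,a_2,a_0)$ satisfies $\sigma(g\cdot a)=\theta(g)\cdot\sigma(a)$, so it permutes
the orbits. It is therefore enough to treat $\mathcal{A}_0=\{a\in\mathcal{A}\mid\det a_0=1\}$.

For $a\in\mathcal{A}_0$, write $a_0=up$ with $u\in\SO(\OO)$ and $p$ positive definite symmetric,
and put $b=a_1$. We identify $a$ with $[u,p,b]$. These three operators are independent, subject
to $\det p=|\det b|=1$, and
\begin{equation}\label{upb}
  g\cdot[u,p,b]=[g_1ug_0^{-1},\ g_0pg_0^{-1},\ g_2bg_1^{-1}].
\end{equation}
In particular, $\GG$ acts by conjugation. The central element $z=(-1,-1,1)$ maps $[u,p,b]$ to
$[u,p,-b]$.

We first normalise $u$. Write $\OO=\CC\oplus\CC^3$ as a module over
$\SU_3=(\GG)_{e_1}$. The operators
\[
  u(\alpha,\beta)=\diag\bigl(1;\,e^{i\alpha},e^{i\beta},e^{-i(\alpha+\beta)}\bigr)
\]
form a maximal torus $S$ of $\GG$. Put $\tau=u(\frac{2\pi}3,-\frac{2\pi}3)$ and
\[
 \mathcal{T}=\Bigl\{u(\alpha,\beta)\Bigm|0\leqslant\beta\leqslant\alpha,\
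 \alpha+\beta<\tfrac{2\pi}3\Bigr\}\cup
 \Bigl\{u(\gamma,-\gamma)\Bigm|\tfrac{2\pi}3\leqslant\gamma\leqslant\pi\Bigr\}.
\]
For $u\in\mathcal{T}$, let $H_u=\{g\in\Sigma\mid g_{i+1}=ug_iu^{-1}\text{ for all }i\}$.

\begin{lma}\label{alcove}
The set $\mathcal{T}$ is a cross-section for the action $u\mapsto g_1ug_0^{-1}$ of $\Sigma$ on
$\SO(\OO)$. The stabiliser of $u\in\mathcal{T}$ is $H_u\cup zH_u$.
\begin{enumerate}
\item If $u\neq\tau$, then $H_u$ is the centraliser of $u$ in $\GG$.
\item The group $H_\tau$ is isomorphic to $\PSU_3$, and acts on $\OO$ through $g\mapsto g_0$ by
its adjoint representation. The stabiliser of $1\in\OO$ in $H_\tau$ lies in $\GG$, and the orbit
of $1$ is equivariantly isomorphic to $\PP^2=\PP(\CC^3)$.
\end{enumerate}
\end{lma}

\textit{Proof:} The action is induced, through $w\mapsto w_0$, by the twisted conjugation
$w\mapsto\theta(g)wg^{-1}$ of $\Sigma$ on itself. Here $z$ acts as multiplication by
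$(1,-1,-1)$, and so interchanges the two lifts of each $u$. Hence the orbits in $\SO(\OO)$
correspond bijectively to the twisted conjugacy classes. The twisted stabiliser of $(u,u,u)$ is
$H_u$, so the stabiliser of $u$ is $H_u\cup zH_u$.

We use the following theorem on diagram automorphisms of simply connected compact simple groups
\cite[Sections~3--4]{mw}, \cite[Section~3]{zer}. Let $T$ be the maximal torus associated with the
diagram automorphism $\theta$, and put $F=T^\theta\cap\{\theta(x)x^{-1}\mid x\in T\}$. Then every
twisted class meets $T^\theta$ in exactly one orbit of $F\rtimes W^\theta$, where $F$ acts by
translation and $W^\theta$ is the fixed part of the Weyl group. Moreover, all twisted stabilisers
are connected.

In our case we may take $T^\theta=S$. Then $W^\theta$ is the Weyl group of $\GG$, which acts on
the angles $(\alpha_1,\alpha_2,\alpha_3)=(\alpha,\beta,-\alpha-\beta)$ by permutations and a
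common change of sign. In the coordinates given by the simple coroots, $T=\mathrm{U}_1^4$ and
$\theta$ permutes three factors cyclically. Hence $F$ has order three. The only
$W^\theta$-stable subgroup of order three in $S$ is the centre of $\SU_3$, so this is $F$.

Thus the twisted classes are the orbits, in the plane $\alpha_1+\alpha_2+\alpha_3=0$, of the
group generated by $W^\theta$ and the translation by $\frac{2\pi}3(1,1,-2)$. This is an affine
reflection group of type $G_2$, with fundamental triangle
\[
  0\leqslant\beta\leqslant\alpha,\qquad\alpha+\beta\leqslant\tfrac{2\pi}3.
\]
On the edge $\alpha+\beta=\frac{2\pi}3$, add $\frac{2\pi}3$ to all three angles. Modulo $2\pi$
this gives $(-\gamma,\gamma,0)$, with $\gamma=\beta+\frac{2\pi}3\in[\frac{2\pi}3,\pi]$. So
$\mathcal{T}$ is a cross-section.

By (\ref{eigen}), the complexified Lie algebra of $H_u$ is the direct sum of the fixed space of
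$u$ in $\mathfrak{g}_2\otimes\CC$ and the eigenspaces of $u$ in $V\otimes\CC$ for $\omega$ and
$\omega^2$. No element of $\mathcal{T}$ other than $\tau$ has these eigenvalues. Since $H_u$ is
connected, $H_u\subset\GG$ for $u\neq\tau$, which proves~1.

The roots of $\GG$ are the $\pm\alpha_j$ and the $\alpha_j-\alpha_k$ with $j\neq k$. The non-zero
weights of $V$ are the $\pm\alpha_j$. For $u=\tau$, the first summand above consists of the Cartan
subalgebra and the root spaces for $\pm\alpha_3$. The other two contribute the weights
$\pm\alpha_1$ and $\pm\alpha_2$. So $H_\tau$ has maximal torus $S$ and the root system
$\{\pm\alpha_j\}$, of type $A_2$. The representation $g\mapsto g_0$ of $H_\tau$ is faithful,
because $g_0$ determines $g$. Its weights are $0,0,\pm\alpha_j$, so it is the adjoint
representation, and $H_\tau\cong\PSU_3$.

If $g\in H_\tau$ and $g_0(1)=1$, then $g_i(1)=1$ for all $i$, and (\ref{triality}) gives
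$g\in\GG$. The stabiliser of $1$ is thus the centraliser of $\tau$ in $\GG$, which has dimension
four. Therefore $1$ corresponds to a non-zero element of $\su_3$ with a double eigenvalue. Taking
the simple eigenline identifies its orbit with $\PP^2$. \bx

\subsection{Isotopes of the octonions: the exceptional case and the classification}

The group $H_\tau$ is the automorphism group of the Okubo algebra $\OO_{(\tau,\tau,\tau)}$; see
\cite{ep,kmrt}. It does not lie in $\GG$. By (\ref{upb}) and $\tau^3=1$, it acts on the triples
$[\tau,p,b]$ by conjugating the pair $(p,\tau b\tau)$ with $g_0$. To return to $\GG$, we attach
distinguished points of $\PP^2$ to such a pair. The ingredients are classical: flexes of cubics,
Takagi's factorisation, and Sylvester's use of the roots of binary forms for $\SO_3$-modules.

\begin{lma}\label{marking}
Let $\PSU_3$ act by conjugation on pairs $X$ of linear operators on $\su_3$. The construction
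below assigns to each $X$ a non-empty set $M(X)\subset\PP^2$, with $M(h\cdot X)=hM(X)$. This set
either has at most nine points, or is a single orbit of the stabiliser of $X$.
\end{lma}

\textit{Proof:} If $X$ is fixed by $\PSU_3$, put $M(X)=\PP^2$. Assume that it is not, and let
$E=\CC^3$. Extend both operators complex linearly, and by zero on the scalars, to
$\mathfrak{gl}(E)=E\otimes E^\ast$. Rearranging the four tensor factors turns them into
endomorphisms of
\[
  E^\ast\otimes E^\ast=Q\oplus\Lambda,
\]
where $Q$ is the space of quadratic forms on $E$, and $\Lambda=\bigwedge^2E^\ast\cong E$ as an
$\SU_3$-module. Write each diagonal block as $B+iB'$ with $B,B'$ Hermitian, and replace each block
$Q\to\Lambda$ by its adjoint. In this way $X$ is encoded, injectively and equivariantly, by a list
of Hermitian operators on $\Lambda$, Hermitian operators on $Q$, and linear maps $\Lambda\to Q$.
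Consider the first member of the list that is not $\SU_3$-invariant.

If it is an operator on $\Lambda$, it is non-scalar and so has a simple eigenvalue. Let $M(X)$ be
the set of its simple eigenlines.

Otherwise we obtain a subspace $Q'\subset Q$ of dimension 1, 2 or 3. For a map $\Lambda\to Q$,
take its image. For an operator on $Q$, take the eigenspace with the largest eigenvalue among
those of least dimension. Let $Z\subset\PP^2$ be the common zero set of $Q'$, if this is
non-empty. If it is empty, then $\dim Q'=3$ and a basis of $Q'$ defines a finite, hence
surjective, morphism $\PP^2\to\PP^2$. Its Jacobian determinant is then a non-zero cubic form, and
we let $Z$ be the zero set of that form.

Now $Z$ is a non-empty set of at most four points, or a line together with a point, or a reduced
curve of degree at most three. If $Z$ has isolated or singular points, let $M(X)$ be the set of
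these; there are at most four. Otherwise $Z$ is a smooth curve. If it is a line, let $M(X)$
consist of the point orthogonal to it. If it is a cubic, let $M(X)$ be the set of its nine
flexes.

There remains a smooth conic $Z$, given by an invertible complex symmetric matrix $B$, which is
unique up to a scalar. If $B^\ast B$ is non-scalar, let $M(X)$ be the set of its simple
eigenlines. If it is scalar, Takagi's factorisation gives $Z=hZ_0$ for some $h\in\PSU_3$, where
$Z_0$ is the conic $x_1^2+x_2^2+x_3^2=0$. The stabiliser of $Z_0$ is $\SO_3$, and it acts
transitively on $Z_0\cong\PP^1$.

As an $\SO_3$-module, $\su_3$ is the sum of the irreducible modules of dimensions 3 and 5. Hence
the complexified space of pairs is a direct sum of spaces of binary forms on $Z_0$, of even
degrees at most 8. Fix such a decomposition. If $h^{-1}\cdot X$ has a non-zero component of
positive degree, let $M(X)$ be the image under $h$ of the zero set of the first such component.
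This does not depend on the choice of $h$. If there is no such component, then $h^{-1}\cdot X$ is
fixed by $\SO_3$, and we put $M(X)=Z$. This is one orbit of the stabiliser of $X$.

Every step of the construction is equivariant. \bx

Identify $\OO$ with $\su_3$, and $\PP^2$ with the $H_\tau$-orbit of $1$, by Lemma~\ref{alcove}.
Call $[u,p,b]\in\mathcal{A}_0$ \emph{prepared} if $u\in\mathcal{T}$ and, in the case $u=\tau$,
also $1\in M(p,\tau b\tau)$.

\begin{lma}\label{prepared}
Every $\Sigma$-orbit in $\mathcal{A}_0$ contains prepared triples, and these lie in at most 18
orbits of $\GG$. If one of them is $[u,p,b]$ with $u\neq\tau$, they lie in the $\GG$-orbits of
$[u,p,b]$ and $[u,p,-b]$.
\end{lma}

\textit{Proof:} By Lemma~\ref{alcove}, the orbit contains a triple $[u,p,b]$ with
$u\in\mathcal{T}$. Its other such triples are the $h\cdot[u,p,\pm b]$ with $h\in H_u$. This
settles the case $u\neq\tau$, where $H_u\subset\GG$.

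Let $u=\tau$, fix one of the two signs, and put $X=(p,\pm\tau b\tau)$. The triple
$h\cdot[\tau,p,\pm b]$ is prepared if and only if $h^{-1}(1)\in M(X)$. This holds for some $h$, as
$H_\tau$ is transitive on $\PP^2$. Suppose that $h'^{-1}(1)=kh^{-1}(1)$, where $k\in H_\tau$ fixes
$X$. Then $h'kh^{-1}$ fixes $1$, so it lies in $\GG$, and it maps $h\cdot X$ to $h'\cdot X$. By
Lemma~\ref{marking}, each sign therefore contributes at most nine $\GG$-orbits. \bx

Apply $N$ to the triples $[u,p,b]$ by means of (\ref{eight}). For $a\in\mathcal{A}_0$, define
\[
  N_\Sigma(a)=\max\{N(a')\mid a'\in\Sigma\cdot a\text{ is prepared}\}.
\]
The maximum is taken over at most 18 triples, which the preceding proof exhibits. Let
$\mathcal{N}$ be the image of $N_\Sigma$, and $\mathcal{N}^-$ its subset where $\det b=-1$. Apart
from the triples coming from $u=\tau$, the set $\mathcal{N}$ consists of those normal forms
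$[u,p,b]\in\mathcal{A}_0$ of Theorem~\ref{main} for which $u$ is $\GG$-conjugate to an element of
$\mathcal{T}\smallsetminus\{\tau\}$ and $[u,p,b]\geqslant N([u,p,-b])$.

\begin{thm}\label{isotopes}
The isotopes of $\OO$ are classified by the algebras $\OO_a$ with
\[
  a\in\mathcal{N}\ \dot\cup\ \sigma(\mathcal{N}^-)\ \dot\cup\ \sigma^2(\mathcal{N}^-).
\]
Those for which $a_0,a_1,a_2$ are orthogonal classify the eight-dimensional absolute valued
algebras.
\end{thm}

\textit{Proof:} By Lemma~\ref{prepared} and Theorem~\ref{main}, the triple $N_\Sigma(a)$ is well
defined. It depends only on the orbit $\Sigma\cdot a$, and it belongs to this orbit because
$\GG\subset\Sigma$. So $\mathcal{N}$ is a cross-section for $\mathcal{A}_0$, the set where the
determinants are $(1,1,1)$ or $(1,-1,-1)$. The shifts $\sigma$ and $\sigma^2$ map the orbits of
the second kind bijectively to those with determinants $(-1,-1,1)$ and $(-1,1,-1)$ respectively.
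Both assertions now follow from Lemma~\ref{criterion}. \bx

For generic isotopes there is a simpler choice of representatives. Let $u=u(\alpha,\beta)$ with
$0<\beta<\alpha$ and $\alpha+\beta<\frac{2\pi}3$. No root is trivial on $u$, so the connected
group $H_u$ equals $S$. Write $b(1)=(b_0;b_1,b_2,b_3)\in\CC\oplus\CC^3$. If $\mathrm{Re}\,b_0$,
$b_1$ and $b_2$ are non-zero, exactly one element of $S\cup zS$ makes all three real and
positive. Hence the algebras
\[
  x\circ y=\overline{(up)(x)\,(bup)(y)},\qquad \mathrm{Re}\,b_0>0,\quad b_1>0,\quad b_2>0,
\]
with $u$ as above, are pairwise non-isomorphic. They represent an open dense set of orbits in
$\mathcal{A}_0$, and depend on 98 parameters. Taking $p=1$ and $b$ orthogonal gives the
corresponding 28-parameter family of absolute valued algebras.

\section{Reduction of tuples by orthogonal similarity}\label{orth}

It remains to construct the reduced tuples. Over the real numbers, an antisymmetric block cannot
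be diagonalised. We therefore supplement Littlewood's linear tests with a quadratic one, and leave
complex and quaternionic structures to the last step.

A pattern $P$ divides the matrices of $X\in\Mat^n$ into blocks $X_l^{ij}$, where $i$ and $j$ are
strips. We order the blocks lexicographically by $(l,i,j)$. An element $k\in K(P)$ acts by
$X_l^{ij}\mapsto k_iX_l^{ij}k_j^{-1}$. If $i$ and $j$ are equivalent, we say that the block
\emph{belongs} to their class. Consider the following tests.
\begin{enumerate}
\item[(T1)] For a block $B$ belonging to no class: is $B$ zero?
\item[(T2)] For a block $B$ belonging to a class: is $B+B^\ast$ scalar?
\item[(T3)] For blocks $B,B'$ belonging to the same class, possibly equal: is
$BB'^\ast+B'B^\ast$ scalar?
\end{enumerate}
We perform all tests (T1) first, then (T2), then (T3), each in lexicographic order. The outcome
of a test is constant on $K(P)$-orbits.

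Suppose that $X$ fails some test, and let $Z$ be the matrix examined in the first failed test. We
prescribe a form for $Z$ and define a new pattern $P'$.

In the cases (T2) and (T3), $Z$ is symmetric and is conjugated by one factor of $K(P)$. Its
\emph{prescribed form} is
\[
  \diag(\lambda_1\I_{m_1},\ldots,\lambda_r\I_{m_r}),\qquad
  \lambda_1>\cdots>\lambda_r,\quad r\geqslant2.
\]
To obtain $P'$, cut every strip of the class into pieces of lengths $m_1,\ldots,m_r$, and declare
corresponding pieces equivalent.

In the case (T1), two different factors of $K(P)$ act on the rows and columns of $Z$. The
\emph{prescribed form} has
\[
  \diag(\lambda_1\I_{m_1},\ldots,\lambda_r\I_{m_r}),\qquad
  \lambda_1>\cdots>\lambda_r>0,\quad r\geqslant1,
\]
in its upper left corner, and zeros elsewhere. To obtain $P'$, cut the strips of both classes into
pieces of lengths $m_1,\ldots,m_r$ and a possibly empty remainder. Corresponding pieces within
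each class are equivalent. In addition, for $j\leqslant r$, the $j$th pieces of the two classes
are declared equivalent to each other.

By the spectral theorem and the singular value decomposition, the $K(P)$-orbit of $Z$ contains
exactly one matrix of the prescribed form. Its stabiliser is $K(P')$. In the case (T1), this holds
because $kZ=Zk'$ forces $k$ to commute with $ZZ^\ast$ and $k'$ with $Z^\ast Z$, after which their
first $r$ diagonal blocks must agree.

Let the \emph{height} of a pattern be twice the number of strips minus the number of classes. It
lies between 1 and 13. Properly cutting a class increases the height, and so does merging two
classes. Hence $P'$ has greater height than $P$.

Suppose instead that $X$ passes all tests, and consider a class of strips of length $m$. By (T2)
and (T3), the antisymmetric parts of its blocks have scalar anticommutators. Apply the
Gram--Schmidt process to them, in order and omitting dependent ones, for the scalar product
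$\frac1m\mathrm{tr}(B^\ast B')$. This yields antisymmetric matrices $J_1,\ldots,J_d$ with
\[
  J_i^2=-\I_m,\qquad J_iJ_j=-J_jJ_i\quad(i\neq j).
\]

\begin{lma}\label{clifford}
If $d=1$, then $J_1$ is orthogonally similar to the standard complex structure. If $d\geqslant2$,
then $m=4$, the pair $(J_1,J_2)$ is orthogonally similar to the standard pair, and every block of
the class lies in the algebra generated by $J_1$ and $J_2$.
\end{lma}

\textit{Proof:} The first assertion is standard. If $d\geqslant2$, then $J_1$ and $J_2$ make
$\R^m$ a vector space over $\HH$, so $m=4$ because $m\leqslant7$. For a unit vector $v$, the basis
$(v,J_1v,J_2v,J_1J_2v)$ is orthonormal and gives the standard pair. For $i\geqslant3$, the matrix
$J_1J_2J_i$ commutes with $J_1$ and $J_2$, so it is right multiplication by a quaternion. It is
also symmetric, hence scalar. Thus $J_i=\pm J_1J_2$. \bx

We define \emph{$P$-reduced} tuples by descending recursion on the height of $P$.
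\begin{itemize}
\item A tuple failing some test is $P$-reduced if $Z$ has the prescribed form and the tuple is
$P'$-reduced.
\item A tuple passing all tests is $P$-reduced if $J_1$ is standard for each class with $d=1$, and
$(J_1,J_2)$ is standard for each class with $d\geqslant2$.
\end{itemize}
A tuple is \emph{reduced} if it is $P$-reduced for the pattern with a single strip.

\begin{prop}\label{reduced}
The reduced tuples form a cross-section for the action of $\mathrm{O}_7$ on $\Mat^n$. They fall
into finitely many families, each defined by equations and strict inequalities of degree at most
two. On each family the stabiliser is one fixed block group. Any tuple is reduced by at most
twelve spectral or singular value decompositions, followed by the changes of basis in
Lemma~\ref{clifford}.
\end{prop}

\textit{Proof:} We show, by descending induction on the height, that every $K(P)$-orbit contains
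exactly one $P$-reduced tuple, and that its stabiliser in $K(P)$ is a block group.

Suppose that the orbit fails a test. The first failed test, the prescribed form of $Z$, and $P'$
depend only on the orbit. The tuples in the orbit for which $Z$ has this form constitute a single
$K(P')$-orbit. Their stabilisers in $K(P)$ fix $Z$, and so lie in $K(P')$. The induction
hypothesis now applies.

Suppose that the orbit passes all tests. The matrices $J_i$ are transformed by conjugation. By
Lemma~\ref{clifford}, the tuples in the orbit for which they are standard form a single orbit of
their common centraliser in $K(P)$, which is a block group $K$. The blocks belonging to no class
vanish, and the others lie in the algebras generated by the $J_i$. Hence $K$ fixes these tuples.
So there is only one of them, and its stabiliser is $K$.

The height increases at most twelve times. Sort the reduced tuples by the sequence of failed
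tests, the multiplicities $m_j$, and the positions of the blocks producing $J_1$ and $J_2$. This
gives finitely many families, and determines $K$ on each. Passing a test, or having the prescribed
form, is a condition of degree at most two. The last conditions are linear. They say that in each
class the antisymmetric parts of the blocks begin with zeros, that the first non-zero one is a
positive multiple of the standard $J_1$, and that the first one not proportional to it has the
form $\lambda J_1+\mu J_2$, with $J_2$ standard and $\mu>0$. \bx

\begin{thebibliography}{99}

\bibitem{albert} A.~A. Albert, Absolute valued real algebras, \emph{Ann. of Math.} 48 (1947),
495--501.

\bibitem{als1} S. Alsaody, Classification of the finite-dimensional real division composition
algebras having a non-abelian derivation algebra, arXiv:1404.1896.

\bibitem{als2} S. Alsaody, Composition algebras and outer automorphisms of algebraic groups,
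arXiv:1504.01278.

\bibitem{ag} S. Alsaody and P. Gille, Isotopes of octonion algebras, $G_2$-torsors and triality,
\emph{Adv. Math.} 343 (2019), 864--909.

\bibitem{calderon} A. Calder\'on, A. Kaidi, C. Mart\'\i n, A. Morales, M. Ram\'\i rez and
A. Rochdi, Finite-dimensional absolute-valued algebras, \emph{Israel J. Math.} 184 (2011),
193--220.

\bibitem{cdd} J.~A. Cuenca Mira, E. Darp\"o and E. Dieterich, Classification of the finite
dimensional absolute valued algebras having a non-zero central idempotent or a one-sided unity,
\emph{Bull. Sci. Math.} 134 (2010), 247--277.

\bibitem{darpo} E. Darp\"o, Normal forms for the $\GG$-action on the real symmetric
$7\times7$-matrices by conjugation, arXiv:math/0703321.

\bibitem{isotopes} E. Darp\"o, Isotopes of Hurwitz algebras, arXiv:1012.1849.

\bibitem{dfl} E. Dieterich, K.-H. Fieseler and L. Lindberg, Liftings of dissident maps,
\emph{J. Pure Appl. Algebra} 204 (2006), 133--154.

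\bibitem{dr} E. Dieterich and R. Rubinsztein, The degree of an eight-dimensional real quadratic
division algebra is 1, 3, or 5, arXiv:0909.5071.

\bibitem{ep} A. Elduque and J.~M. P\'erez, Composition algebras with large derivation algebras,
\emph{J. Algebra} 190 (1997), 372--404.

\bibitem{harvey} F.~R. Harvey, \emph{Spinors and Calibrations}, Academic Press, 1990.

\bibitem{kmrt} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The Book of
Involutions}, American Mathematical Society, 1998.

\bibitem{littlewood} D.~E. Littlewood, On unitary equivalence, \emph{J. London Math. Soc.} 28
(1953), 314--322.

\bibitem{mw} S. Mohrdieck and R. Wendt, Twisted conjugacy classes, coadjoint orbits of loop groups
and D-branes in the WZW-model, arXiv:math/0303118.

\bibitem{serg} V.~V. Sergeichuk, Unitary and Euclidean representations of a quiver,
\emph{Linear Algebra Appl.} 278 (1998), 37--62.

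\bibitem{sv} T.~A. Springer and F.~D. Veldkamp, \emph{Octonions, Jordan Algebras and Exceptional
Groups}, Springer, 2000.

\bibitem{zer} A.~J. Zerouali, Twisted conjugation on connected simple Lie groups and twining
characters, arXiv:1811.06507.

\end{thebibliography}

\end{document}
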